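\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\LARGE On the Quantum Levels of Black Holes\\[0.2cm]
Coupled to Quantised Matter}\\[0.8cm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Abstract}\\[0.2cm]
The canonical theory of an isolated black hole gives mass levels $M_n\propto\sqrt n$ after two postulates: the time conjugate to the mass is periodic, and its period is tied to the Euclidean period $\beta$.

Here the hole may rotate, carry charge and interact with arbitrary quantised matter in equilibrium, in the limit $G\to0$ at fixed geometry. Suppose that the matter carries no classical hair and that its algebra does not depend on the parameters of the hole. Then a single missing frequency band implies exact periodicity, with period $2\pi\beta/\sigma$, where $\sigma$ is an invariant of that algebra. The area levels have the spacing $4\sigma l_P^2$, and their degeneracies are proportional to $\exp(A/4l_P^2)$. If no band is missing, no restriction of the area spectrum is possible.

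Every $\sigma>0$ is realised by an explicit model, so $e^\sigma$ need not be an integer. Ordinary free fields in the Hartle-Hawking state belong to the continuous case.

\section{Introduction}

The canonical reduction of spherically symmetric gravity leaves a mass $M$ with continuous spectrum and a conjugate time $T$ \cite{tk}. Kastrup \cite{ka} connected this theory with the discrete levels of Bekenstein and Mukhanov \cite{bm} by imposing a period in real time and equating it with the Euclidean one. He left three matters open: the choice of the period had only a plausibility argument, the wave functions showed no degeneracy, and the hole was not coupled to anything.

The method has since been given a proper Hilbert space in every dimension $D\ge4$ \cite{bkss}, and has been extended to charged \cite{bk} and rotating \cite{gm} holes. In these papers, and in recent ones such as \cite{jm}, the hole is isolated and the periodicity is an input. Bekenstein's algebraic approach \cite{be} obtains equal spacing from the additivity of eigenvalues, but postulates a discrete spectrum and an algebra of black hole creation operators. Other quantisations which lead to discrete areas \cite{lm} will not concern us.

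Two results bear on the coupling to fields. Chandrasekaran, Penington and Witten \cite{cpw} found that with ordinary quantum fields the exterior algebra has no centre, so that it contains no central area operator. Zhang and Liu \cite{zl} showed very recently that an equally spaced boost spectrum makes all bounded observables recur, and they bounded the resulting conflict with a smooth horizon from below.

In the following I determine which boundary conditions the coupled system admits. Under two structural assumptions, neither of which mentions periodicity, discreteness or a spacing, periodic conditions turn out to be the only ones. They exist for the area exactly when the matter spectrum has a gap somewhere, and they then hold automatically. The period is a universal multiple of the Euclidean one, the multiple can be computed from the matter, and the degeneracies follow. For free modes I also give the exact condition on the frequencies, which shows how far the recurrence of ref.~\cite{zl} can be avoided.

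The mathematical tools are those of Connes \cite{co} and Takesaki \cite{ta}, and the arguments below adapt their analysis of type III factors. What is new, to my knowledge, is the identification of the period of ref.~\cite{ka} with Connes' modular period, and the resulting derivation of the levels.

\section{Summary of the periodic quantisation and of the coupling to matter}

I put $\hbar=c=k_B=1$, so that $G=l_P^2=m_P^{-2}$. In ref.~\cite{ka} the plane wave $e^{-iM\tau}$ is given the period $\Delta=\beta=8\pi GM$, with the result $M_n=\frac12\sqrt n\,m_P$. If the shift $T\to T+\Delta(M)$ is treated as a canonical transformation \cite{bkss}, it acts on wave functions of $M$ as a phase $e^{iI}$, and the condition becomes
\begin{equation}\label{iso}
I(M_n)=2\pi(n+\theta)~,\qquad dI=\Delta\,dM~.
\end{equation}
I use this form, which for $\Delta\propto M$ doubles the spacing of $M^2$. The isolated system allows any positive function $\Delta(M)$, and therefore does not prefer any sequence of levels.

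Now take a nonextremal Kerr-Newman background. With $S=A/4G$ the first law reads
\begin{equation}\label{first}
dS=\beta\,(dM-\Omega_H\,dJ-\Phi_H\,dQ)~.
\end{equation}
The level spacing $2\pi/\Delta$ remains finite if $G\to0$ with the geometry and $e\Phi_H$ fixed, $e$ being the unit of charge. The existence of the levels can therefore be examined in this limit. The coupled system is then a crossed product \cite{wi,cpw,kls}, which I take as the definition of the model. It has the following ingredients.

The symmetry group is $\R\times U(1)^r$. Its first factor is the flow of the horizon generator, with parameter $t$ equal to Killing time divided by $\beta$. The other factors are axial rotations and gauge transformations. The case $r=0$ corresponds to the variables $(M,T)$ of ref.~\cite{ka}. The conjugate charges of the hole, measured from the background, are
\[
x=(s,\delta J,\delta Q/e)\in X=\R\times\Z^r~,\qquad s=\delta S=\delta A/4G~.
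\]

The matter outside the right horizon is described by a von Neumann algebra $\cA$ on a separable Hilbert space $\cH$, and that outside the left horizon by the commutant $\cA'$. The equilibrium state is a unit vector $\Psi$, cyclic and separating for $\cA$. The symmetries are strongly continuous unitaries $U(g)=e^{ig\cdot k}$ which fix $\Psi$, and $\alpha_g(a)=U(g)aU(g)^*$ maps $\cA$ onto itself. The first component $k_0$ of $k$ is $\beta$ times the corotating energy, and $\alpha_t$ denotes its flow. Equilibrium at the Hawking temperature means that $e^{-k_0}$ is the modular operator:
\begin{equation}\label{kms}
\|a^*\Psi\|=\|e^{-k_0/2}a\Psi\|~,\qquad a\in\cA~.
\end{equation}
The matter need not be free or local. I write
\begin{itemize}
\item $\Gamma\subset X$ for the joint spectrum of $k$, and $\Sigma\subset\R$ for the spectrum of $k_0$, which is the closure of the projection of $\Gamma$;
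\item $\cA_0$ for the elements of $\cA$ invariant under all $\alpha_g$, and $\cA_H$ for those invariant under all $\alpha_t$.
\end{itemize}

The coupled system lives on $L^2(X,\cH)$. The constraints give the two ends the charges $x$ and $x-k$. Let $W$ be the unitary shift of $x$ by $k$, so that $W^*xW=x+k$. The observables at the two ends form the algebras
\begin{equation}\label{alg}
\cN_+=\{W\cA W^*,\ f(x)\}''~,\qquad \cN_-=\{\cA',\ f(x-k)\}''~,
\end{equation}
where $f$ runs through the bounded functions. In the asymptotically flat case $\cA$ is the algebra of data on the past horizon, and incoming radiation multiplies $\cN_+$ by the algebra of all operators on its own Fock space \cite{kls}. This extra factor has no effect on the commutant studied below. In particular, the radiation far from the hole may have a continuous spectrum.

I shall use three published theorems \cite{co,tb}:
\begin{enumerate}
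\item[(a)] The set $\mathsf T(\cA)$ of those $t$ for which the modular automorphism is implemented by a unitary in $\cA$ is a subgroup of $\R$. It is independent of the faithful normal state, and so is an isomorphism invariant. If $\cA$ is of type III and acts on a separable space, then $\mathsf T(\cA)\ne\R$.
\item[(b)] If conjugation by a unitary $u\in\cA$ preserves the state, then $u$ is fixed by the modular flow.
\item[(c)] For an infinite tensor product of type I factors with faithful density matrices $\rho_j$, one has $t\in\mathsf T(\cA)$ if and only if $\sum_j(1-|\mathrm{Tr}\,\rho_j^{1+it}|)<\infty$.
\end{enumerate}

\section{Relating the quantised matter to the levels of the black hole}

A condition on the wave functions is consistent only if no operation at either end can violate it. I therefore call a bounded operator a {\em boundary condition} if it commutes with $\cN_+$ and $\cN_-$. Imposing it means restricting the theory to a part, or a single point, of its spectrum. Let $\cZ$ be the algebra of these operators. Without matter $\cZ$ contains all functions of $x$, which is the arbitrariness noted after eq.~\eqref{iso}.

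The two assumptions are the following.

\medskip\noindent
1. {\em Universality.} The algebras $\cA$ belonging to the different backgrounds of a connected family are isomorphic. The isomorphisms need not respect the states or the time evolutions.

\medskip\noindent
2. {\em No hair.} For each background, $\cA_0$ and $\cA_H$ are factors, i.e.\ their centres consist of numbers. The matter thus supplies no conserved classical label in addition to the charges of the hole. For $r=0$ the two algebras coincide.

\medskip
Let me begin with what holds without them. A bounded operator $Z$ lies in $\cZ$ if and only if both $Z$ and $W^*ZW$ act pointwise in $x$, with
\begin{equation}\label{two}
Z=z(x)\in\cA_0~,\qquad W^*ZW=z'(x)\in\cA'
\end{equation}
almost everywhere. Indeed, commuting with all $f(x)$ and with $\cA'$ means that $Z=z(x)$ with values in $\cA$. Commuting with all $f(x-k)=Wf(x)W^*$ and with $W\cA W^*$ is the second relation. Finally $Z$ commutes with $U(g)=e^{ig\cdot x}e^{-ig\cdot(x-k)}$, so the values $z(x)$ lie in $\cA_0$.

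The operator $e^{its}$ shifts the two ends against each other by the Killing time $\Delta=t\beta$. I call $t$ a {\em period} if $Z=e^{its}v$ lies in $\cZ$ for some unitary $v$ acting on the matter alone. This is the condition \eqref{iso}, with an arbitrary twist of the matter allowed. The first relation \eqref{two} requires $v\in\cA_0$. Then $v$ commutes with $W$, and the second relation becomes $e^{itk_0}v\in\cA'$. Hence $t$ is a period if and only if
\begin{equation}\label{inner}
\alpha_t(a)=v^*av\quad\mbox{for all }a\in\cA~,\mbox{ with a unitary }v\in\cA_0~.
\end{equation}
Every period thus belongs to $\mathsf T(\cA)$. For $r=0$ the converse follows from (b).

Suppose now that assumption 1 holds, that $\cA$ is of type III, and that a period is chosen continuously over the family. Its values form an interval contained in the one group $\mathsf T(\cA)$. By (a) this is a proper subgroup of $\R$, so the interval is a point. We have shown:

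\medskip\noindent
{\bf Result A.} {\em For $r=0$ the periods are exactly the elements of $\mathsf T(\cA)$. For any $r$, if assumption 1 holds and the matter is of type III, every continuous choice of period has the form $\Delta=t\beta$ with $t$ independent of $M$, $J$ and $Q$.}

\medskip
Up to a constant this is the second postulate of ref.~\cite{ka}. The real period is tied to the Euclidean one because the matter algebra measures time in units of $\beta$.

I turn to the first postulate, using assumption 2. Let $Z\in\cZ$ and $a\in\cA_0$. The vectors $a\Psi$ and $z(x)a\Psi$ are annihilated by $k$, and $W$ is the identity on wave functions with such values. The relations \eqref{two} therefore give $z(x)a\Psi=z'(x)a\Psi$. By separability the exceptional null set can be taken independent of $a$. Using this also for $a=1$, we get
\[
z(x)\,a\Psi=z'(x)\,a\Psi=a\,z'(x)\Psi=a\,z(x)\Psi~.
\]
As $\Psi$ is separating, $z(x)$ commutes with $a$. It lies in the centre of $\cA_0$ and is a number $f(x)$. Since $\Psi$ also separates $\cA'$, we have $z'(x)=f(x)$ too. The second relation \eqref{two} now says
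\[
f(x+k)=f(x)~.
\]
By Fubini's theorem $f(\cdot+\gamma)=f$ in $L^\infty(X)$ for almost every $\gamma$ with respect to the spectral measure of $k$. The set of such $\gamma$ is closed, because translations are weak-$*$ continuous, so it contains $\Gamma$. Conversely, every $\Gamma$-periodic $f$ obeys \eqref{two}. Thus
\begin{equation}\label{centre}
\cZ=\{f(x):\ f(\cdot+\gamma)=f\ \mbox{ for all }\gamma\in\Gamma\}~.
\end{equation}

Next, $\Gamma$ is a group. The argument is due to Connes. Say that $a\in\cA$ has frequencies in $V\subset X$ if the Fourier transform of $g\mapsto\alpha_g(a)$ has compact support in $V$. Frequencies add under products and change sign under the adjoint. If $a\neq0$ has frequencies in $V$, then $a\Psi\ne0$ lies in the corresponding spectral subspace, so $V$ meets $\Gamma$. Conversely, let $V$ be a neighbourhood of $\gamma\in\Gamma$. Choose an integrable $h$ such that $F(x)=\int h(g)e^{ig\cdot x}dg$ has compact support in $V$ and $F(\gamma)\ne0$. Then $a=\int h(g)\alpha_g(a_1)\,dg$ has frequencies in $V$, and $a\Psi=F(k)a_1\Psi\neq0$ for a suitable $a_1\in\cA$, since $\Psi$ is cyclic.

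It follows that $-\Gamma=\Gamma$. Given $\gamma,\gamma'\in\Gamma$, take nonzero $a,b$ with frequencies in small neighbourhoods $V,V'$ of these points. Let $p$ project on the closed span of the ranges of all $\alpha_g(a)^*$, and $p'$ on that of the ranges of all $\alpha_g(b)$. These are nonzero projections in the factor $\cA_0$, so $pcp'\ne0$ for some $c\in\cA_0$. Consequently
\[
\alpha_g(a)\,c\,\alpha_{g'}(b)\ne0
\]
for some $g,g'$. This element has frequencies in $V+V'$. The neighbourhoods are arbitrary and $\Gamma$ is closed, whence $\gamma+\gamma'\in\Gamma$.

The same argument for the flow $\alpha_t$ and the factor $\cA_H$ shows that $\Sigma$ is a closed subgroup of $\R$. Only three cases are left:
\begin{equation}\label{three}
\Sigma=\{0\}~,\qquad \Sigma=\sigma\Z\ \ (\sigma>0)~,\qquad\Sigma=\R~.
\end{equation}
The first contains the isolated hole. By eq.~\eqref{centre}, a function of $s$ is a boundary condition exactly if it is $\Sigma$-periodic, and a twist $v$ can only be a phase. The third case therefore admits only constant functions of $s$, and no nonzero period.

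In the second case the periods are $(2\pi/\sigma)\Z$. The group $\Gamma\subset\sigma\Z\times\Z^r$ is discrete and projects onto $\sigma\Z$. Diagonalising $\cZ$ decomposes the Hilbert space into the superselection sectors
\begin{equation}\label{sector}
\ell^2(\xi+\Gamma,\cH)~,\qquad\xi\in X/\Gamma~,
\end{equation}
in each of which $s$ takes exactly the values $\sigma(n+\theta)$, $n\in\Z$, with a fixed $\theta$.

It remains to compare different backgrounds. If a unitary $u\in\cA$ implements $\alpha_t$, then $u\in\cA_H$ by (b). It also commutes with $\cA_H$, so it is a number, and $e^{itk_0}=1$. Hence
\[
\mathsf T(\cA)=\{t:\ t\Sigma\subset2\pi\Z\}~.
\]
This set determines the closed group $\Sigma$. By (a) and assumption 1, $\Sigma$ is the same throughout the family. Altogether:

\medskip\noindent
{\bf Result B.} {\em Let assumption 2 hold and $k_0\neq0$. All boundary conditions are given by eq.~\eqref{centre}, and the following statements are equivalent:
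\begin{enumerate}
\item[(i)] some nonconstant function of the area is a boundary condition;
\item[(ii)] some interval is missing from the spectrum of $k_0$;
\item[(iii)] that spectrum is $\sigma\Z$ for some $\sigma>0$;
\item[(iv)] there is a nonzero period.
\end{enumerate}
If they hold, the smallest period and the spacing of the area levels in every sector are
\begin{equation}\label{main}
\Delta=\frac{2\pi}{\sigma}\,\beta~,\qquad A_{n+1}-A_n=4\sigma\,l_P^2~.
\end{equation}
Under assumption 1 it suffices that (ii) holds for one background. Eq.~\eqref{main} then holds for all of them, with the same $\sigma$.}

\medskip
In Connes' classification $\cA$ is then a factor of type III$_\lambda$ with $\lambda=e^{-\sigma}$. Notice that the periodicity no longer has to be imposed, because no observable connects different values of $\theta$.

With the period known for every background, we can return to the rule \eqref{iso}. By eq.~\eqref{first}, the shift along the horizon generator has the generating function $I$ with
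\[
dI=\Delta\,(dM-\Omega_HdJ-\Phi_HdQ)=\frac{2\pi}{\sigma}\,dS~.
\]
This form is exact, so the local conditions join into the single condition $S_n=\sigma(n+\theta)$. The Kerr-Newman mass formula gives, in Gaussian units and for $S_n>\pi(Q^4+4J^2)^{1/2}$,
\begin{equation}\label{kn}
\frac{M_n^2}{m_P^2}=\frac{\sigma(n+\theta)}{4\pi}+\frac{Q^2}{2}
+\frac{\pi\,(Q^4+4J^2)}{4\sigma(n+\theta)}~,
\end{equation}
and for the Schwarzschild hole
\begin{equation}\label{schw}
M_n=\frac12\sqrt{\frac{\sigma}{\pi}}\,\sqrt{n+\theta}\;m_P~.
\end{equation}
Its lines are separated by $1/\Delta\approx1.3\,\sigma\,(M_\odot/M)$~kHz. Eqs.~\eqref{kn} and \eqref{schw} apply the period found for $G\to0$ at finite $G$. They are statements to leading order in large $n$, and I do not control the corrections.

\section{Degeneracies and explicit models}

Assume the discrete case of Result B and fix a sector \eqref{sector}. The symmetries now act on $\cA$ through a compact group. Hence $\cA$ is generated by the eigenspaces
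\[
\cA_\gamma=\{a\in\cA:\ \alpha_g(a)=e^{ig\cdot\gamma}a\}~,\qquad\gamma\in\Gamma~,
\]
none of which is zero. For $a\in\cA_\gamma$ the operator $WaW^*$ acts as $a$ on $\cH$ and raises $x$ by $\gamma$. Together with the projections $P_x$ on the levels, these operators generate the algebra of all bounded matrices
\[
B=(b_{xy})~,\qquad b_{xy}\in\cA_{x-y}~,\qquad x,y\in\xi+\Gamma~,
\]
which is $\cN_+$ in this sector.

This algebra is a factor. A central element commutes with all $P_x$, so it is diagonal. Its entries are central in $\cA_0$, so they are numbers. They are all equal, because it commutes with a nonzero element of each $\cA_\gamma$.

For positive $B$ put
\[
\tr B=\sum_xe^{s(x)}\,(\Psi,b_{xx}\Psi)~,
\]
where $s(x)$ is the first component of $x$. Eq.~\eqref{kms} gives $\|b_{xy}^*\Psi\|^2=e^{s(y)-s(x)}\|b_{xy}\Psi\|^2$, and so
\[
\tr BB^*=\sum_{x,y}e^{s(x)}\|b_{xy}^*\Psi\|^2=\sum_{x,y}e^{s(y)}\|b_{xy}\Psi\|^2=\tr B^*B~.
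\]
Thus $\tr$ is a faithful normal semifinite trace, the discrete counterpart of the one in ref.~\cite{wi}. On a factor such a trace is unique up to a constant. The number of states in a level diverges as $G\to0$, but the relative degeneracies $d(x)=\tr P_x$ are unambiguous.

\medskip\noindent
{\bf Result C.} {\em In the discrete case the relative degeneracies of the levels are}
\begin{equation}\label{deg}
\frac{d(x)}{d(y)}=\exp\frac{A(x)-A(y)}{4l_P^2}~.
\end{equation}

\medskip
The entropy $\ln d$ is therefore $A/4l_P^2$ plus a constant, whatever the spacing. Ref.~\cite{ka} had only an inequality at this point. In a factor, finite projections are compared by their traces. Hence $e^\sigma$ is an integer, as required in ref.~\cite{bm}, precisely if each level is a direct sum of copies of a level one step below. The following model shows that this is an additional hypothesis.

Fix any $\sigma>0$. For each partial wave $(l,m)$ on the horizon take oscillators with corotating frequencies
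\begin{equation}\label{osc}
\omega_\nu=\nu\sigma/\beta~,\qquad\nu=1,2,\ldots~,
\end{equation}
and with charges $\pm e$ if charge is included. Let $\cA$ be their infinite tensor product in the thermal state. This is a factor of the kind studied by Powers and by Araki and Woods \cite{aw}. Its density matrices are proportional to $e^{-\nu\sigma N}$, with $N$ the occupation number. They do not depend on the background, so assumption 1 holds. Evidently $\Sigma=\sigma\Z$.

Assumption 2 follows from a standard permutation argument (compare ref.~\cite{st}). For given $\nu$, $m$ and charge there are infinitely many oscillators, labelled by $l$. Their finite permutations preserve the state and are implemented by unitaries in $\cA_0$. Let $z\in\cA$ commute with $\cA_0$, and subtract its expectation value. Choose $b$, built from finitely many oscillators and with expectation zero, such that $\|(z-b)\Psi\|<\epsilon$. Permute $b$ into an operator $b'$ on a disjoint set of oscillators. Then $b'\Psi$ is orthogonal to $b\Psi$, has the same norm, and also lies within $\epsilon$ of $z\Psi$. It follows that $\sqrt2\,\|b\Psi\|<2\epsilon$ and $\|z\Psi\|<(1+\sqrt2)\epsilon$. Hence $z=0$, and both $\cA_0$ and $\cA_H$ are factors. {\em Every $\sigma>0$ occurs.}

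Now let $r=0$, drop assumption 2, and allow oscillators with arbitrary frequencies $\omega_j>0$. With $\Delta=t\beta$ we have
\[
|\mathrm{Tr}\,\rho_j^{1+it}|=\frac{1-e^{-\beta\omega_j}}{|1-e^{-(\beta+i\Delta)\omega_j}|}
=\left(1+\frac{\sin^2(\omega_j\Delta/2)}{\sinh^2(\beta\omega_j/2)}\right)^{-1/2}.
\]
For $y_j\geq0$ the series $\sum_j[1-(1+y_j)^{-1/2}]$ and $\sum_jy_j$ converge together. Result A and theorem (c) therefore give:

\medskip\noindent
{\bf Result D.} {\em A Schwarzschild hole coupled to free bosonic modes $\omega_j$ admits the period $\Delta$ in Killing time if and only if}
\begin{equation}\label{crit}
\sum_j\frac{\sin^2(\omega_j\Delta/2)}{\sinh^2(\beta\omega_j/2)}<\infty~.
\end{equation}

\medskip
The frequencies need not lie on the lines $2\pi\nu/\Delta$. Only their thermally weighted deviations must be square summable.

For example, keep the frequencies \eqref{osc} for $l>l_0$ and replace them by $2\pi\nu/L$ for $l\le l_0$. The sum \eqref{crit} with $\Delta=2\pi\beta/\sigma$ is finite for all $l_0$ and $L$. The low partial waves have a finite partition function, and hence an energy operator $H_{\rm low}$ of their own. Eq.~\eqref{inner} holds with $v=e^{-i\Delta H_{\rm low}}$. The quantity confined to $\sigma(\Z+\theta)$ is then $s-\beta H_{\rm low}$, the area variable with the energy stored in these waves subtracted.

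On the other hand, the two-point function of the field derivative in each low partial wave, smeared with a smooth function $f$ of compact support, is proportional to
\[
\frac{2\pi}{L}\sum_{0\neq\omega\in(2\pi/L)\Z}\frac{\omega\,|\hat f(\omega)|^2}{1-e^{-\beta\omega}}
\ \longrightarrow\ \int_{-\infty}^{\infty}\frac{\omega\,|\hat f(\omega)|^2}{1-e^{-\beta\omega}}\,d\omega
\qquad(L\to\infty)~.
\]
The limit is the Hartle-Hawking value on the horizon \cite{kw}, and the states are Gaussian. An exact period is thus compatible with any finite set of Hartle-Hawking correlation functions of finitely many partial waves, to any prescribed accuracy and at time separations as large as one likes. This does not contradict ref.~\cite{zl}, where the full boost generator is equally spaced. It shows that a periodic boundary condition alone does not force recurrence in a given partial wave.

\section{Discussion}

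We have seen that matter removes the freedom which the isolated system leaves in the choice of its spectrum. Given universality and the absence of hair, the area is either unrestricted or exactly equidistant, and one missing frequency band decides between the two.

Neither assumption can simply be dropped. Without the first, $\sigma$ in eq.~\eqref{osc} could vary with the background. Without the second, take $r=0$ and let $\cA$ be a matrix algebra with Hamiltonian $h$. Every bounded function of $s-\beta h$ then obeys \eqref{two}, and the spectrum is again arbitrary.

The results do not establish that black holes in nature have discrete levels. For an ordinary free field on the Schwarzschild horizon in the Hartle-Hawking state, $k_0$ has the spectrum $\R$ and $\Psi$ is its only eigenvector. Then $\cA_0$ consists of numbers, and by eq.~\eqref{centre} so does $\cZ$, in agreement with ref.~\cite{cpw}. Such a field admits neither the condition of ref.~\cite{ka} nor any other restriction of the mass spectrum, equidistant or not. Discrete levels require the matter near the horizon to behave differently, and for free modes eq.~\eqref{crit} says by how much. All of this concerns boundary conditions which survive the limit $G\to0$. Level spacings which vanish relative to the Hawking temperature are not excluded.

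Finally, the area quanta proposed in the literature can be compared in terms of the invariant $\lambda=e^{-\sigma}$. The value $4\ln2\;l_P^2$ of Bekenstein and Mukhanov belongs to $\lambda=1/2$. Kastrup's $4\pi\,l_P^2$ belongs to $\lambda=e^{-\pi}$. The value $8\pi\,l_P^2$ of refs.~\cite{bk,gm}, for which $\Delta=\beta$, belongs to $\lambda=e^{-2\pi}$. Each is realised by the model \eqref{osc}, and each gives the Bekenstein-Hawking entropy through eq.~\eqref{deg}. They correspond to nonisomorphic matter algebras, and the value of the entropy cannot decide among them.

\end{document}
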